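\documentclass{amsart}
\usepackage{amsmath, amssymb, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kalg}{\K\langle x\rangle}

\begin{document}

\title[Equisingular Nash approximation from Artin's theorem]{Equisingular Nash approximation of analytic germs from Artin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamus and Patel proved that a real or complex analytic germ can be approximated, to any order, by Nash germs with the same embedded topological type and the same Hilbert-Samuel function. We give a short proof from the classical approximation theorem of Artin. It needs no nested or parametrized approximation, no Zariski equisingularity, and no standard bases.
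\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An analytic singularity need not be isomorphic to an algebraic one \cite{Wh}, and so one asks which of its features an algebraic model can retain. This paper concerns two such features, the embedded topological type and the Hilbert-Samuel function.

Let $\K$ be $\R$ or $\C$, and let $\OO=\K\{x\}$ be the ring of convergent power series in $x=(x_1,\dots,x_n)$, with maximal ideal $\mm$. We write $j^\mu f$ for the class of $f$ modulo $\mm^{\mu+1}$. As in \cite{AP}, the germ $(X,0)$ defined by $g_1,\dots,g_s\in\OO$ has local ring $\OO_{X,0}=\OO/I$, where $I=(g_1,\dots,g_s)$, and its \emph{Hilbert-Samuel function} is
\[
H_{X,0}(k)=\dim_\K\OO/(I+\mm^{k+1}),\qquad k\in\N.
\]
The germ is \emph{Nash} if $I$ has generators in the ring $\Kalg\subset\OO$ of series algebraic over $\K[x]$.

Mostowski \cite{Mo} showed that an ambient homeomorphism carries any analytic germ onto a Nash germ, and even onto an algebraic one. Adamus and Patel \cite[Thm.\,10.1]{AP} proved that the Nash germ can be chosen with the same Hilbert-Samuel function, and with equations that agree with the given ones to any prescribed order. Our purpose is to give a simpler proof of their theorem, stated below as Theorem~\ref{thm:main}.

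\medskip
The proof in \cite{AP} has three main ingredients. The first is the nested parametrized approximation theorem of Bilski, Parusi\'nski and Rond \cite{BPR}, which rests on N\'eron-Popescu desingularization \cite{Po}. Applied to a tower of generalized discriminants, it deforms $X$ to a Nash germ. The second is Varchenko's theorem \cite{Va} that this deformation, being Zariski equisingular, is topologically trivial. The third is the theory of standard bases, with Hironaka's division and Becker's criterion, which controls the Hilbert-Samuel function. The first two ingredients are also the basis of \cite{BKPR} and of the recent account \cite{PR}. Mostowski's own argument replaces the first by a recursive use of P{\l}oski's parametrization \cite{Pl}, and keeps the second.

We use none of these. Besides Artin's approximation theorem \cite{Ar}, the proof quotes only textbook facts, chiefly Weierstrass preparation, the Artin-Rees lemma, Rouch\'e's theorem and invariance of domain. Its core is Proposition~\ref{prop:top}: the $g_k$ are part of a solution of a finite polynomial system such that \emph{every} convergent solution with the same constant terms has the same topological type. Any Artin approximation of this solution will therefore do.

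As in the earlier proofs, the homeomorphism is built one coordinate at a time, by moving the roots of one polynomial to those of another. Two observations account for the simplification. First, no deformation is needed to decide which root goes where. If the coefficients of two suitable resolvents have ratios near $1$, the roots match in exactly one way (Lemma~\ref{lem:match}). Second, no nesting is needed. Artin's theorem may make the coefficients of a polynomial in $x_n$ depend on $x_n$, but we can treat this unwanted occurrence of $x_n$ as a holomorphic parameter, and then eliminate the parameter by Rouch\'e's theorem.

The remaining ideas are borrowed. Lifting a homeomorphism along successive projections goes back to Varchenko. The interpolation formula is Whitney's \cite{Wh}. Its use in such a lifting, with holomorphic dependence on parameters and control on the size of the defining functions, is due to Parusi\'nski and P\u{a}unescu \cite{PP}. Substituting functions of $x$ for these parameters occurs, in the nested setting, in \cite[\S3]{BKPR}. The Hilbert-Samuel function is handled by a known lemma on perturbation of complexes \cite{Ei,CdJ}. We prove what we need of all this.

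\medskip
Sections~\ref{sec:Artin} and~\ref{sec:syz} contain the algebra. Sections~\ref{sec:Whitney} and~\ref{sec:match} contain two lemmas on finite subsets of $\C$. The homeomorphism is constructed in Section~\ref{sec:top}, and the theorem is deduced in Section~\ref{sec:main}.

\section{Artin approximation}
\label{sec:Artin}

\begin{theorem}[{\cite[Thm.\,1.10]{Ar}}]
\label{thm:Artin}
Let $y=(y_1,\dots,y_N)$, let $P\in\K[x,y]^q$, and let $a\in\OO^N$ satisfy $P(x,a)=0$. For every $\mu\in\N$ there is $\hat a\in\Kalg^N$ with $P(x,\hat a)=0$ and $j^\mu\hat a=j^\mu a$.
\end{theorem}

The following reformulation spares us from writing the equations down.

\begin{corollary}
\label{cor:Artin}
Let $A$ be a finitely generated $\K[x]$-subalgebra of $\OO$, and let $\mu\in\N$. There is a $\K[x]$-algebra homomorphism $A\to\Kalg$, $a\mapsto\hat a$, with $j^\mu\hat a=j^\mu a$ for all $a\in A$.
\end{corollary}

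\begin{proof}
Write $A=\K[x][a_1,\dots,a_N]$, and apply Theorem~\ref{thm:Artin} to a finite set of generators of the ideal of relations among the $a_i$ in $\K[x,y]$.
\end{proof}

\section{Syzygies and the Hilbert-Samuel function}
\label{sec:syz}

The \emph{initial form} of a non-zero series is its homogeneous part of lowest degree. The next lemma is a special case of results of Conrad and de Jong \cite[\S3]{CdJ}; see also Eisenbud \cite{Ei}.

\begin{lemma}
\label{lem:syz}
Let $g=(g_1,\dots,g_s)$ be a row vector over $\OO$, and let $M$ be a matrix whose columns generate $Z=\{b\in\OO^s:gb=0\}$. There is $c\in\N$ with the following property. If
\[
\hat g\equiv g,\quad \hat M\equiv M\pmod{\mm^{c+1}},\qquad\text{and}\qquad\hat g\hat M=0,
\]
then the ideals $I=(g_1,\dots,g_s)$ and $\hat I=(\hat g_1,\dots,\hat g_s)$ have the same initial forms. In particular, $\OO/I$ and $\OO/\hat I$ have the same Hilbert-Samuel function.
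\end{lemma}

\begin{proof}
Put $\mm^j=\OO$ for $j\le0$. By the Artin-Rees lemma, there is $c$ such that
\[
I\cap\mm^k\subset\mm^{k-c}I\quad\text{and}\quad Z\cap\mm^k\OO^s\subset\mm^{k-c}Z\qquad\text{for all }k.
\]
If $f\in I$ has order $k$, then $f=gb$ with $b\in\mm^{k-c}\OO^s$, and $\hat gb\in\hat I$ has the same initial form as $f$.

Conversely, let $f\in\hat I$ have order $k$. Write $f=\hat gb$ with $b\in\mm^e\OO^s$ and $e\le k$ as large as possible. Since $gb\equiv f$ modulo $\mm^{e+c+1}$, it suffices to show that $e+c\ge k$. If not, then $gb\in\mm^{e+c+1}$, so $gb=gb'$ with $b'\in\mm^{e+1}\OO^s$. Now $b-b'\in Z\cap\mm^e\OO^s$, so $b-b'=Mv$, where $v$ has entries in $\mm^{e-c}$. Then
\[
f=\hat g(b-\hat Mv)\qquad\text{and}\qquad b-\hat Mv=b'+(M-\hat M)v\in\mm^{e+1}\OO^s,
\]
contrary to the choice of $e$.

Finally, $(I+\mm^k)/(I+\mm^{k+1})$ is the space of forms of degree $k$ modulo the initial forms of $I$ of that degree. This gives the last assertion.
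\end{proof}

\section{Whitney interpolation}
\label{sec:Whitney}

Fix $p\ge1$ and set $\eps_0=1/(8p)$.

\begin{definition}
For $\xi,\eta\in\C^p$, we call $(\xi,\eta)$ an \emph{$\eps$-pair} if
\[
|(\eta_i-\eta_j)-(\xi_i-\xi_j)|\le\eps\,|\xi_i-\xi_j|\qquad\text{for all }i,j.
\]
\end{definition}

In an $\eps_0$-pair,
\begin{equation}
\label{eq:coincide}
\xi_i=\xi_j\quad\Longleftrightarrow\quad\eta_i=\eta_j.
\end{equation}
For such a pair we may thus define, following Whitney \cite{Wh} (cf.\ \cite[Appendix I]{PP}), a function $D_{\xi,\eta}:\C\to\C$ by $D_{\xi,\eta}(\xi_j)=\eta_j-\xi_j$ and, at all other points,
\[
D_{\xi,\eta}(z)=\sum_{j=1}^p\lambda_j(z)(\eta_j-\xi_j),\qquad
\lambda_j(z)=\frac{|z-\xi_j|^{-1}}{\sum_i|z-\xi_i|^{-1}}.
\]
For fixed $z$ and $\xi$, this is a complex affine function of $\eta$.

\begin{lemma}
\label{lem:Whitney}
If $(\xi,\eta)$ is an $\eps$-pair with $\eps\le\eps_0$, then $D_{\xi,\eta}$ is Lipschitz with constant $4p\eps\le\frac12$. In particular, $z\mapsto z+D_{\xi,\eta}(z)$ is injective. Moreover, $D_{\xi,\eta}(z)$ is jointly continuous in $z$ and the $\eps_0$-pair $(\xi,\eta)$.
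\end{lemma}

\begin{proof}
Put $d_j=\eta_j-\xi_j$ and $r_j=|z-\xi_j|$. The function $D_{\xi,\eta}$ is continuous at each $\xi_k$, because $\lambda_j\to0$ there if $\xi_j\ne\xi_k$, and $d_j=d_k$ otherwise. So it suffices to bound its derivative at a point $z\notin\{\xi_1,\dots,\xi_p\}$. Let $r_k$ be the least of the $r_j$ at this point. Then $|d_j-d_k|\le\eps|\xi_j-\xi_k|\le2\eps r_j$, and
\[
|\nabla\lambda_j|=\lambda_j\Bigl|\sum_i\lambda_i\nabla\log r_i-\nabla\log r_j\Bigr|\le\frac{2\lambda_j}{r_k}\le\frac2{r_j}.
\]
Hence the derivative of $D_{\xi,\eta}=d_k+\sum_j(d_j-d_k)\lambda_j$ has norm at most $4p\eps$.

Joint continuity is clear where $z$ differs from every $\xi_j$. Where $z=\xi_j$, it follows from the inequality $|D_{\xi,\eta}(z)-d_j|\le\frac12|z-\xi_j|$.
\end{proof}

\section{Matching of roots}
\label{sec:match}

Let $\Gamma$ be a group of permutations of the coordinates of $\C^p$. With indeterminates $U_0$ and $U_{ij}$, $i<j$, form the Galois-type resolvent
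\[
R_\xi=\prod_{\sigma\in\Gamma}L_{\sigma\xi}=\sum_\alpha\rho_\alpha(\xi)U^\alpha,
\qquad\text{where}\quad L_\xi=U_0+\sum_{i<j}(\xi_i-\xi_j)U_{ij}.
\]
The $\rho_\alpha$ are finitely many $\Gamma$-invariant polynomials with integer coefficients. Part (i) below is a several-variable analogue of Ostrowski's relative continuity of roots \cite[Appendix B]{Os}.

\begin{lemma}
\label{lem:match}
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $\delta>0$ such that, whenever $\xi,\eta\in\C^p$ satisfy
\[
|\rho_\alpha(\eta)-\rho_\alpha(\xi)|\le\delta\,|\rho_\alpha(\xi)|\qquad\text{for all }\alpha,
\]
there is $\sigma\in\Gamma$ for which $(\xi,\sigma\eta)$ is an $\eps$-pair.
\item[(ii)] If $(\xi,\eta)$ and $(\xi,\sigma\eta)$ are both $\eps_0$-pairs, then $\sigma\eta=\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that, for some $\eps$, there is a sequence of counterexamples $(\xi,\eta)$ with $\delta\to0$. For each of them, put $t_{ij}=1/(\xi_i-\xi_j)$ if $\xi_i\ne\xi_j$. If $\xi_i=\xi_j$, take $t_{ij}>0$ so large that $t_{ij}|\eta_k-\eta_l|\ge1$ whenever $\eta_k\ne\eta_l$. Let a star denote the substitution $U_{ij}\mapsto t_{ij}U_{ij}$. It multiplies corresponding coefficients of $R_\xi$ and $R_\eta$ by the same factor, so in the maximum norm on coefficients
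\begin{equation}
\label{eq:star}
\|R^*_\eta-R^*_\xi\|\le\delta\,\|R^*_\xi\|.
\end{equation}
Each coefficient of $L^*_\xi$ is $0$ or $1$. After passing to a subsequence, $L^*_\xi$ is a fixed form $L$, and for each $\sigma$ the forms $L^*_{\sigma\xi}$ and $L^*_{\sigma\eta}$, divided by their norms, converge to non-zero linear forms $\ell_\sigma$ and $\ell'_\sigma$. In projective space, $R^*_\xi$ and $R^*_\eta$ then converge to $\prod\ell_\sigma$ and $\prod\ell'_\sigma$. By \eqref{eq:star}, these two products are proportional. By unique factorization, $L$ is proportional to some $\ell'_\sigma$.

Put $\zeta=\sigma\eta$. Since $U_0$ has coefficient $1$ in both $L^*_\zeta$ and $L$, we get $L^*_\zeta\to L$. So, far enough in the sequence, $|t_{ij}(\zeta_i-\zeta_j)-1|\le\eps$ if $\xi_i\ne\xi_j$, and $|t_{ij}(\zeta_i-\zeta_j)|<1$ if $\xi_i=\xi_j$. In the second case $\zeta_i=\zeta_j$, by the choice of $t_{ij}$. Thus $(\xi,\zeta)$ is an $\eps$-pair, a contradiction.

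(ii) By \eqref{eq:coincide}, the rule $\tau(\eta_i)=(\sigma\eta)_i$ defines a permutation of the set $\{\eta_1,\dots,\eta_p\}$. If $a=\eta_i$ and $b=\eta_j$ are distinct, then $a-b$ and $\tau a-\tau b$ each make an angle of at most $\arcsin\eps_0\le\pi\eps_0/2$ with $\xi_i-\xi_j$, hence of at most $\pi/(8p)$ with each other. If $\tau a\ne a$, the cycle $a,\tau a,\tau^2a,\dots$ is therefore a closed polygon with at most $p$ sides, which turns by at most $\pi/(8p)$ at each vertex. All its side vectors lie within an angle $\pi/8$ of the first, so they cannot sum to zero. Hence $\tau$ is the identity.
\end{proof}

\section{Topological type and polynomial relations}
\label{sec:top}

In this section all variables take complex values, also when $\K=\R$. For functions $F,G$ defined near the origin, we write $F\sim G$ if, for every $\eps>0$, the inequality $|F-G|\le\eps|G|$ holds on some neighbourhood of the origin. In that case $F$ and $G$ have the same zeros near the origin.

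We shall apply the next proposition with $m=0$. The parameters $w$ are there for the sake of the induction.

\begin{proposition}
\label{prop:top}
Every finite set $S\subset\K\{x\}$ lies in a finitely generated $\K[x]$-subalgebra $A$ of $\K\{x\}$ with the following property. Let $w=(w_1,\dots,w_m)$, for any $m\ge0$, and let $A\to\K\{x,w\}$, $a\mapsto\hat a$, be a $\K[x]$-algebra homomorphism with $\hat a(0,0)=a(0)$ for all $a\in A$. Then there is a continuous map $h(x,w)$ from a polydisc about $0\in\C^{n+m}$ to $\C^n$, with $h(0,0)=0$, such that:
\begin{itemize}
\item[(i)] $h$ is injective in $x$ for fixed $w$, and holomorphic in $w$ for fixed $x$;
\item[(ii)] $\hat f(h(x,w),w)\sim f(x)$ for every $f\in S$;
\item[(iii)] if $\K=\R$, then $h$ commutes with complex conjugation.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, take $A=\K$. Let $n\ge1$ and write $x=(x',x_n)$.

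\smallskip\noindent
\emph{Step 1: the algebra.}
The statement is invariant under $\K$-linear changes of the coordinates $x$, and (ii) is trivial for $f=0$. So we may assume that every $f\in S$ is regular in $x_n$ and, after enlarging $S$, that $x_n\in S$. By Weierstrass preparation,
\[
f=u_f(x)\,W_f(x',x_n),
\]
with $u_f$ a unit and $W_f\in\K\{x'\}[T]$ a distinguished polynomial, possibly $1$. Let $b$ be the vector of all the non-leading coefficients of all the $W_f$.

Put $p=\sum_f\deg W_f$, and split $\{1,\dots,p\}$ into blocks $J_f$ of sizes $\deg W_f$. Let $\Gamma$ be the group of permutations preserving each block. The polynomials $\rho_\alpha(\xi)$ of Section~\ref{sec:match} are symmetric in each block. Hence each is an integer polynomial $C_\alpha$ in the coefficients of the products $\prod_{j\in J_f}(T-\xi_j)$. Let $A'\subset\K\{x'\}$ be the algebra that the inductive hypothesis assigns to the finite set $\{C_\alpha(b)\}$. We take for $A$ the $\K[x]$-algebra generated by $A'$, the entries of $b$, and the $u_f$. It contains $S$.

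\smallskip\noindent
\emph{Step 2: the roots.}
Let $a\mapsto\hat a$ be given. Applying it to the coefficients of $W_f$ gives a monic polynomial $\hat W_f\in\K\{x,w\}[T]$, and
\begin{equation}
\label{eq:hatf}
\hat f(x,w)=\hat u_f(x,w)\,\hat W_f(x,w,x_n).
\end{equation}
Apply the inductive hypothesis to the restriction $A'\to\K\{x',x_n,w\}$, \emph{regarding $x_n$ as one more parameter}, which we rename $v$. We obtain a map $h'(x',v,w)$, injective in $x'$ and holomorphic in $(v,w)$, such that
\begin{equation}
\label{eq:ind}
C_\alpha\bigl(\hat b(h'(x',v,w),v,w)\bigr)\sim C_\alpha(b(x'))\qquad\text{for all }\alpha.
\end{equation}
By a \emph{root pair} at $(x',v,w)$ we mean an $\eps_0$-pair $(\xi,\eta)$ such that, for all $f\in S$,
\begin{align}
W_f(x',T)&=\prod_{j\in J_f}(T-\xi_j),\label{eq:xi}\\
\hat W_f(h'(x',v,w),v,w,T)&=\prod_{j\in J_f}(T-\eta_j).\label{eq:eta}
\end{align}
These equations determine each of $\xi$ and $\eta$ up to $\Gamma$, and \eqref{eq:ind} says that $\rho_\alpha(\eta)\sim\rho_\alpha(\xi)$. By Lemma~\ref{lem:match}, on a small polydisc $\Omega$ about the origin we have:
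\begin{itemize}
\item[(a)] At each point of $\Omega$, every $\xi$ satisfying \eqref{eq:xi} belongs to exactly one root pair. So the root pair is unique up to the simultaneous action of $\Gamma$.
\item[(b)] For every $\eps>0$, the root pairs at points close enough to the origin are $\eps$-pairs.
\end{itemize}
Roots of monic polynomials are bounded in terms of the coefficients, and the conditions defining a root pair are closed. Hence also:
\begin{itemize}
\item[(c)] Root pairs at a sequence of points converging in $\Omega$ form a bounded sequence, whose limit points are root pairs at the limit.
\end{itemize}

\smallskip\noindent
\emph{Step 3: interpolation.}
For $(x',v,w)\in\Omega$ and $x_n\in\C$, set
\[
\Phi(x,v,w)=x_n+D_{\xi,\eta}(x_n),
\]
where $(\xi,\eta)$ is a root pair at $(x',v,w)$. By (a), this is well defined. By Lemma~\ref{lem:Whitney} and (c), $\Phi$ is continuous, and it is injective in $x_n$.

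It is also holomorphic in $(v,w)$. Indeed, fix $x$ and $\xi$. By (a) and (c), $\eta$ is a continuous function of $(v,w)$. For $j\in J_f$, the multiplicity $e$ of $\eta_j$ in \eqref{eq:eta} is that of $\xi_j$ in \eqref{eq:xi}, by \eqref{eq:coincide}, and so is constant. Thus $\eta_j$ is a simple root of the $(e-1)$-st derivative in $T$ of the polynomial \eqref{eq:eta}, whose coefficients are holomorphic in $(v,w)$. By the implicit function theorem $\eta$ is holomorphic, and $\Phi$ is affine in $\eta$.

Finally, $\Phi(0,v,w)=0$. Indeed, $\xi=0$ when $x'=0$, so all the $\eta_j$ are equal, and one of them is $0$ because $\hat W_{x_n}=W_{x_n}=T$.

\smallskip\noindent
\emph{Step 4: elimination of $v$.}
Fix $r>0$ smaller than the radius of $\Omega$ in the variable $v$. For $(x,w)$ in a small polydisc about $0$, we have $|\Phi(x,v,w)|<r$ on the disc $|v|\le r$. By Rouch\'e's theorem, the equation
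\begin{equation}
\label{eq:fixed}
v=\Phi(x,v,w)
\end{equation}
has exactly one solution $v=v(x,w)$ in this disc, and it is interior and simple. The function $v(x,w)$ vanishes at the origin. It is continuous, having closed graph and values in a compact set, and it is holomorphic in $w$ by the implicit function theorem. Define
\[
h(x,w)=\bigl(h'(x',v,w),\,v\bigr),\qquad v=v(x,w).
\]
Then $h$ is continuous, holomorphic in $w$, and $h(0,0)=0$. If $h(x,w)=h(y,w)$, then $x$ and $y$ give the same $v$. Injectivity of $h'$ yields $x'=y'$, and then \eqref{eq:fixed} and injectivity of $\Phi$ yield $x_n=y_n$. This proves (i).

For (ii), let $v=v(x,w)$ and let $(\xi,\eta)$ be a root pair at $(x',v,w)$. By \eqref{eq:hatf},
\[
\hat f(h(x,w),w)=\hat u_f(h(x,w),w)\prod_{j\in J_f}(v-\eta_j),\qquad
f(x)=u_f(x)\prod_{j\in J_f}(x_n-\xi_j).
\]
The ratio of the two units tends to $1$ at the origin. Given $\eps\in(0,\eps_0]$, we obtain from \eqref{eq:fixed}, (b) and Lemma~\ref{lem:Whitney} that, for $(x,w)$ close enough to $0$,
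\[
|(v-\eta_j)-(x_n-\xi_j)|=|D_{\xi,\eta}(x_n)-D_{\xi,\eta}(\xi_j)|\le4p\eps\,|x_n-\xi_j|.
\]
Comparing the two products factor by factor gives (ii).

If $\K=\R$, all the series above are real and $h'$ commutes with conjugation. The conjugate of a root pair is then a root pair at the conjugate point, so $\Phi$ commutes with conjugation. By uniqueness in \eqref{eq:fixed}, so does $v(x,w)$, and (iii) follows.
\end{proof}

\section{The Adamus-Patel theorem}
\label{sec:main}

\begin{theorem}[{\cite[Thm.\,10.1]{AP}}]
\label{thm:main}
Let $(X,0)\subset(\K^n,0)$ be the germ defined by $g_1,\dots,g_s\in\K\{x\}$. There is $\mu_0$ such that, for every $\mu\ge\mu_0$, one can find $\hat g_1,\dots,\hat g_s\in\Kalg$, defining a Nash germ $(\hat X,0)$, and a homeomorphism germ $h:(\K^n,0)\to(\K^n,0)$ with the following properties:
\begin{itemize}
\item[(i)] $j^\mu\hat g_k=j^\mu g_k$ for all $k$;
\item[(ii)] $H_{\hat X,0}=H_{X,0}$;
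\item[(iii)] $h$ maps $(X,0)$ onto $(\hat X,0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ and $c$ be as in Lemma~\ref{lem:syz}, and set $\mu_0=c$. Let $A$ be the algebra that Proposition~\ref{prop:top} assigns to $S=\{g_1,\dots,g_s\}$. Given $\mu\ge\mu_0$, apply Corollary~\ref{cor:Artin} to the algebra generated by $A$ and the entries of $M$. The resulting homomorphism $a\mapsto\hat a$ provides algebraic series $\hat g_k$ satisfying (i). It turns $gM=0$ into $\hat g\hat M=0$, so Lemma~\ref{lem:syz} gives (ii).

The homomorphism preserves constant terms. Hence Proposition~\ref{prop:top}, with $m=0$, gives a continuous injection $h$ of a neighbourhood of $0$ in $\C^n$ into $\C^n$, with $h(0)=0$ and
\[
\hat g_k\circ h\sim g_k,\qquad k=1,\dots,s.
\]
If $\K=\R$, then $h$ sends real points to real points, and we restrict it to $\R^n$. In both cases $h$ is a homeomorphism germ of $(\K^n,0)$, by invariance of domain. Since $\hat g_k\circ h$ and $g_k$ have the same zeros near $0$, (iii) holds.
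\end{proof}

\begin{remark}
The two other approximation theorems of \cite{AP} also follow.

(1) If $g_1,\dots,g_s$ is a regular sequence, take for $M$ and $\hat M$ the matrices of Koszul relations of $g$ and $\hat g$. Then Lemma~\ref{lem:syz} applies to every $\hat g$ with $j^c\hat g=j^cg$. So $\OO/\hat I$ has the Hilbert-Samuel function, and hence the dimension, of $\OO/I$, and is again a complete intersection. This is \cite[Thm.\,7.3]{AP}, which goes back to Srinivas and Trivedi \cite{ST}.

(2) If $\OO/I$ is Cohen-Macaulay, then so is the local ring $\OO/\hat I$ of $\hat X$ in Theorem~\ref{thm:main}, for large $\mu$; this gives \cite[Thm.\,8.1]{AP} (see \cite{Pa} for a refinement). We use standard facts on multiplicities \cite[\S14 and Thm.\,17.11]{Ma}. Choose an ideal $Q\subset\mm$, generated by $\dim\OO/I$ elements, whose image in $\OO/I$ is a reduction of the maximal ideal. Then $\dim_\K\OO/(I+Q)=e(\OO/I)$. Once $\mm^\mu\subset I+Q$, Nakayama's lemma gives $\hat I+Q=I+Q$. By (ii), $Q$ then generates a parameter ideal of $\OO/\hat I$, and
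\[
e(\OO/I)=e(\OO/\hat I)\le e(Q,\OO/\hat I)\le\dim_\K\OO/(\hat I+Q)=e(\OO/I).
\]
The multiplicity of this parameter ideal thus equals its colength, so $\OO/\hat I$ is Cohen-Macaulay.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} J. Adamus and A. Patel, \emph{Equisingular algebraic approximation of real and complex analytic germs}, arXiv:1910.11498.

\bibitem{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{BKPR} M. Bilski, K. Kurdyka, A. Parusi\'nski and G. Rond, \emph{Higher order approximation of analytic sets by topologically equivalent algebraic sets}, arXiv:1602.06933.

\bibitem{BPR} M. Bilski, A. Parusi\'nski and G. Rond, \emph{Local topological algebraicity of analytic function germs}, J. Algebraic Geom. \textbf{26} (2017), 177--197.

\bibitem{CdJ} B. Conrad and A. J. de Jong, \emph{Approximation of versal deformations}, J. Algebra \textbf{255} (2002), 489--515.

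\bibitem{Ei} D. Eisenbud, \emph{Adic approximations of complexes, and multilinear algebra}, Nagoya Math. J. \textbf{54} (1974), 61--67.

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{Mo} T. Mostowski, \emph{Topological equivalence between analytic and algebraic sets}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 393--400.

\bibitem{Os} A. M. Ostrowski, \emph{Solution of equations and systems of equations}, 2nd ed., Academic Press, 1966.

\bibitem{PP} A. Parusi\'nski and L. P\u{a}unescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. \textbf{309} (2017), 254--305.

\bibitem{PR} A. Parusi\'nski and G. Rond, \emph{P{\l}oski approximation theorem}, arXiv:2505.12356.

\bibitem{Pa} A. Patel, \emph{Algebraic approximation of Cohen-Macaulay algebras}, arXiv:2204.11439.

\bibitem{Pl} A. P{\l}oski, \emph{Note on a theorem of M. Artin}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{22} (1974), 1107--1109.

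\bibitem{Po} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{ST} V. Srinivas and V. Trivedi, \emph{The invariance of Hilbert functions of quotients under small perturbations}, J. Algebra \textbf{186} (1996), 1--19.

\bibitem{Va} A. N. Varchenko, \emph{Theorems on the topological equisingularity of families of algebraic varieties and families of polynomial mappings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 957--1019.

\bibitem{Wh} H. Whitney, \emph{Local properties of analytic varieties}, in: Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\end{thebibliography}

\end{document}
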